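\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Ch}{\mathscr{L}}
\DeclareMathOperator{\ext}{ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{A short proof of the abstract support theorem\\ of Olbry\'s and P\'ales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olbry\'s and P\'ales proved an affine support theorem for generalized convex functions between two sets carrying
mutually distributive operations, the range being a lower chain-complete partially ordered set. We give a short,
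self-contained proof of their theorem in its full generality. One elementary lemma yields both the existence and the
convexity of the infimum of a chain of convex functions, so no a priori lower estimate is needed. A minimal convex
function is then seen to be affine by composing it with two endomorphisms.
\end{abstract}

\section{Introduction}

A support theorem provides an affine function that lies below a given convex function and touches it at a prescribed
point, or along a prescribed set. For real-valued functions, such results are usually derived from a version of the
Hahn--Banach theorem (see the monograph \cite{FucLus} and the survey \cite{Bus}). A far-reaching version, in which
convexity refers to a family of commuting operations, is due to Rod\'e \cite{Rod}; see also K\"onig \cite{Kon}.

For functions with values in an ordered vector space, supports may exist even if the range is not an order complete
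lattice. This was studied by Zowe \cite{Zow}, Fel'dman \cite{Fel}, Borwein \cite{Bor} and N\'emeth \cite{Nem}, and,
for delta $(s,t)$-convex maps, by Olbry\'s \cite{Olb}. Olbry\'s and P\'ales \cite[Theorem 4.3]{OP} removed the linear
structure from both the domain and the range. In their theorem the operations are mutually distributive, and infima
are required only for lower bounded chains. We know of no proof of it other than the original one.

The aim of this note is to simplify that proof. We keep its plan, which is to take a minimal convex minorant and to
test its minimality by freezing all but one of the variables of an operation. The use of an extreme set to obtain
lower bounds and the auxiliary function $u$ below also come from \cite{OP}. The plan descends from the classical proof
of the Hahn--Banach theorem by minimal sublinear functionals (see, e.g., \cite{Sim}). What changes is the amount of
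work needed in each half.

In \cite{OP}, the minimal function is produced by three separate arguments. An estimate bounds the whole class of
admissible minorants from below, a lemma transports infima through order isomorphisms, and a theorem shows that the
infimum of a chain, once known to exist, is convex. Here all three are replaced by Lemma~\ref{L}, which delivers
existence and convexity together. In the second half, we read distributivity as the statement that freezing variables
produces endomorphisms, as is customary for quasigroups. The function $u$, defined implicitly in \cite{OP}, is then a
composition $T^{-1}\circ g\circ t$, and the many-variable computation of its convexity disappears. The induction over
mixed identities reduces to the choice of one smallest counterexample.

Sections 2 and 3 contain the definitions concerning the domain and the range, together with the lemma. The theorem is
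proved in Section 4. The only result used without proof is Zorn's lemma.

\section{Extreme Sets and Sections of Algebraic Operations}

Fix a nonempty set $\Gamma$ and a function $n:\Gamma\to\N=\{1,2,\dots\}$. Let
\[
  \omega=\{\omega_\gamma:X^{n(\gamma)}\to X\mid\gamma\in\Gamma\}
\]
be a family of operations on a nonempty set $X$. Following \cite{OP}, a set $E\subseteq X$ is \emph{$\omega$-convex}
if it is closed under every $\omega_\gamma$. It is \emph{$\omega$-extreme} if, for every $\gamma\in\Gamma$,
\[
  \omega_\gamma(x_1,\dots,x_{n(\gamma)})\in E \quad\Longrightarrow\quad x_1,\dots,x_{n(\gamma)}\in E.
\]
The intersection of the $\omega$-extreme sets containing $D\subseteq X$ is denoted by $\ext_\omega(D)$. Thus
$\ext_\omega(D)=X$ means that $X$ is the only $\omega$-extreme set containing $D$.

A \emph{section} of an operation is a map $X\to X$ obtained by fixing all of its variables but one. (A unary operation
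is its own section.) A map $t:X\to X$ is an \emph{endomorphism} if
\[
  t\big(\omega_\beta(z_1,\dots,z_{n(\beta)})\big)=\omega_\beta\big(t(z_1),\dots,t(z_{n(\beta)})\big)
  \qquad(\beta\in\Gamma,\ z_1,\dots,z_{n(\beta)}\in X).
\]
The inverse of a bijective endomorphism is clearly an endomorphism. The family $\omega$ is \emph{pairwise mutually
distributive} if every section of every $\omega_\gamma$ is an endomorphism. Writing out the section in the last
display gives exactly the identity by which this notion is defined in \cite{OP}.

\section{Chains in Ordered Structures}

A partially ordered set $(Y,\leq)$ is \emph{lower chain-complete} if each nonempty chain in $Y$ that has a lower bound
has an infimum. An \emph{order automorphism} of $Y$ is a bijection $T:Y\to Y$ such that $T$ and $T^{-1}$ both preserve
the order.

The next lemma uses the familiar device of passing to a monotone limit in one variable at a time, which is also
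used in \cite[Theorem 4.1]{OP}. The point is that the boundedness of the chains is a conclusion and not an assumption.

\begin{lemma}\label{L}
Let $Y$ be lower chain-complete, and let every section of $\Phi:Y^m\to Y$ be an order automorphism. Suppose that
$z\in Y$ and the nonempty chains $L_1,\dots,L_m\subseteq Y$ satisfy
\[
  z\leq\Phi(y_1,\dots,y_m)\qquad(y_1\in L_1,\dots,y_m\in L_m).
\]
Then every $L_i$ has an infimum, and $z\leq\Phi(\inf L_1,\dots,\inf L_m)$.
\end{lemma}

\begin{proof}
Take any $y_2\in L_2,\dots,y_m\in L_m$ and put $T:=\Phi(\,\cdot\,,y_2,\dots,y_m)$. Then $T^{-1}(z)$ is a lower bound
of $L_1$, so $\inf L_1$ exists and $z\leq T(\inf L_1)$. Hence the hypothesis remains true when $L_1$ is replaced by
the singleton $\{\inf L_1\}$. Now treat $L_2,\dots,L_m$ in turn in the same way.
\end{proof}

\section{Minimal convex functions and affine supports}

The setting of this section is the following.
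\begin{enumerate}
\item[(H)] $X$ is a nonempty set and $(Y,\leq)$ is a partially ordered set. They carry families of operations
$\omega=\{\omega_\gamma\mid\gamma\in\Gamma\}$ and $\Omega=\{\Omega_\gamma\mid\gamma\in\Gamma\}$, respectively, where
$\omega_\gamma$ and $\Omega_\gamma$ both have $n(\gamma)$ variables.
\end{enumerate}
A function $g$ from an $\omega$-convex subset of $X$ into $Y$ is \emph{$(\omega,\Omega)$-convex} if
\begin{equation}\label{cvx}
  g\big(\omega_\gamma(x_1,\dots,x_{n(\gamma)})\big)\leq\Omega_\gamma\big(g(x_1),\dots,g(x_{n(\gamma)})\big)
\end{equation}
for all $\gamma\in\Gamma$ and all $x_1,\dots,x_{n(\gamma)}$ in its domain. It is \emph{$(\omega,\Omega)$-affine} if
equality always holds. Within proofs we omit the prefixes $\omega$ and $(\omega,\Omega)$. Functions are ordered
pointwise.

\begin{theorem}[Olbry\'s--P\'ales {\cite[Theorem 4.3]{OP}}]\label{T}
Assume {\rm(H)} and the following conditions.
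\begin{enumerate}
\item[\rm(H1)] $Y$ is lower chain-complete.
\item[\rm(H2)] $\omega$ is pairwise mutually distributive.
\item[\rm(H3)] $\Omega$ is pairwise mutually distributive, and every section of every $\Omega_\gamma$ is an order
automorphism.
\end{enumerate}
Suppose that $f:X\to Y$ is $(\omega,\Omega)$-convex, and that it is $(\omega,\Omega)$-affine on a nonempty
$\omega$-convex set $D$ with $\ext_\omega(D)=X$. Then some $(\omega,\Omega)$-affine function $g:X\to Y$ satisfies
$g\leq f$ and $g|_D=f|_D$.
\end{theorem}

\begin{proof}
Let $\G$ be the set of convex functions $g:X\to Y$ with $g\leq f$ and $g|_D=f|_D$. It contains $f$.

\smallskip
\emph{The set $\G$ has a minimal element.} Let $\Ch\subseteq\G$ be a nonempty chain. Let $E$ be the set of those
$x\in X$ for which $h(x):=\inf\{g(x)\mid g\in\Ch\}$ exists. Suppose that $x=\omega_\gamma(x_1,\dots,x_m)\in E$. If
$g_1,\dots,g_m\in\Ch$ and $g$ is the least of them, then
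\[
  h(x)\leq g(x)\leq\Omega_\gamma\big(g(x_1),\dots,g(x_m)\big)
  \leq\Omega_\gamma\big(g_1(x_1),\dots,g_m(x_m)\big).
\]
Lemma~\ref{L}, applied to the chains $L_i:=\{g(x_i)\mid g\in\Ch\}$, gives
\[
  x_1,\dots,x_m\in E\qquad\text{and}\qquad h(x)\leq\Omega_\gamma\big(h(x_1),\dots,h(x_m)\big).
\]
The first conclusion says that $E$ is extreme, and since $D\subseteq E$, we get $E=X$. The second then says that $h$
is convex. So $h$ is a lower bound of $\Ch$ in $\G$, and Zorn's lemma applies.

\smallskip
\emph{A minimal element $g$ of $\G$ is affine.} Otherwise, choose $\gamma$ and a tuple $(x_1,\dots,x_m)$ for which
\eqref{cvx} is strict, with as few entries outside $D$ as possible. As $g$ is affine on $D$, some entry $x_k$ lies
outside $D$. Consider the sections in the $k$th variable
\[
  t(x):=\omega_\gamma(x_1,\dots,x,\dots,x_m),\qquad
  T(y):=\Omega_\gamma\big(g(x_1),\dots,y,\dots,g(x_m)\big),
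\]
and put $u:=T^{-1}\circ g\circ t$. By (H2) and (H3), $t$ and $T^{-1}$ are endomorphisms and $T^{-1}$ preserves the
order, so $u$ is convex along with $g$. For the tuple with $x$ in place of $x_k$, inequality \eqref{cvx} reads
$g(t(x))\leq T(g(x))$, that is,
\[
  u(x)\leq g(x)\qquad(x\in X).
\]
By the choice of the tuple, this is strict for $x=x_k$, and it is an equality for $x\in D$, because then fewer entries
lie outside $D$. Thus $u\in\G$ lies strictly below $g$, a contradiction.
\end{proof}

The pointwise support theorem \cite[Corollary 4.4]{OP} is a special case. An operation is called \emph{reflexive} if
it maps each constant tuple $(x,\dots,x)$ to $x$.

\begin{corollary}
Assume {\rm(H)} and {\rm(H1)--(H3)}, and let all the operations be reflexive. If $f:X\to Y$ is
$(\omega,\Omega)$-convex and $\ext_\omega(\{p\})=X$, then some $(\omega,\Omega)$-affine function $g:X\to Y$ satisfies
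$g\leq f$ and $g(p)=f(p)$.
\end{corollary}

\begin{proof}
By reflexivity, $D:=\{p\}$ is convex and $f$ is affine on it, so Theorem~\ref{T} applies.
\end{proof}

We close with two comments, neither of which is needed for the proof above.

\begin{remark}
The minimal elements of $\G$ are exactly the affine supports, by the usual maximum principle. Indeed, let $u\leq g$ be
members of $\G$, with $g$ affine. If they agree at $x=\omega_\gamma(x_1,\dots,x_m)$, then, for each $k$,
\[
  \Omega_\gamma\big(g(x_1),\dots,g(x_m)\big)=u(x)
  \leq\Omega_\gamma\big(g(x_1),\dots,u(x_k),\dots,g(x_m)\big),
\]
which forces $u(x_k)=g(x_k)$. So the set on which $u$ and $g$ agree is extreme. It contains $D$, and hence $u=g$.
\end{remark}

\begin{example}
Distributivity cannot be replaced in Theorem~\ref{T} by commutation of the operations in the sense of Rod\'e. Take
$X=\N$ and $Y=\Z$ with the usual order, each with addition as its only operation. Addition commutes with itself, since
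$(a+b)+(c+d)=(a+c)+(b+d)$, but it does not distribute over itself. The function $f(x):=\lceil x/2\rceil$ is
subadditive, and it is additive on $D:=2\N$. Moreover, $\ext_\omega(D)=X$ because $x+x\in D$ for all $x$. All the
hypotheses other than distributivity hold, yet no additive $g:\N\to\Z$ has $g(2)=1$. With $p=2$, the same data show that
\cite[Corollary 4.5]{OP}, whose derivation treats addition as self-distributive, does not hold as stated. This has no
effect on Theorem~\ref{T}.
\end{example}

\end{document}
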